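\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fS}{\mathfrak S}

\title{Permutations Which Avoid 1243 and 2143,\\
Tails, and a Three-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egge and Mansour found a continued fraction which counts permutations avoiding
1243 and 2143 by their increasing subsequences of every length. We give a short,
self-contained proof of their theorem. Deleting whichever of the entries 1 and 2
comes later yields a linear three-term recurrence, and one division turns this
recurrence into the continued fraction. The same deletion gives their formulas
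in Chebyshev polynomials for the permutations which also avoid $12\ldots k$,
avoid $213\ldots k$, or contain $12\ldots k$ exactly $r$ times.
\end{abstract}

\section{Introduction and Notation}

We regard a permutation of length $n$ as a word in which each of $1,\ldots,n$
occurs once. The \emph{type} of a word with distinct entries is the permutation
whose entries are in the same relative order, and $\pi$ \emph{avoids} $\sigma$
if none of its subsequences has type $\sigma$. Let $\fS(1243,2143)$ be the set of
permutations, the empty one included, which avoid both 1243 and 2143. Kremer
\cite{Kremer} showed that they are counted by the large Schr\"oder numbers, and
following \cite{EM} we call them \emph{Schr\"oder permutations}.

Let $\tau_k(\pi)$ be the number of increasing subsequences of length $k$ in
$\pi$. For indeterminates $x_1,x_2,\ldots$ and $h\ge0$, put
\[
W(\pi)=\prod_{k\ge1}x_k^{\tau_k(\pi)}
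\qquad\text{and}\qquad
w_h=\prod_{k\ge1}x_k^{\binom{h}{k-1}}.
\]
Thus $w_0=x_1$, $w_1=x_1x_2$, $w_2=x_1x_2^2x_3$, and so on. Since $\tau_1(\pi)$
is the length of $\pi$, we treat sums of weights as formal power series in $x_1$.

Robertson, Wilf, and Zeilberger \cite{RWZ} discovered that increasing
subsequences in 132-avoiding permutations are counted by a continued fraction.
Their result was extended in \cite{JR,Kratt,MV}, and Br\"and\'en, Claesson, and
Steingr\'imsson \cite{BCS} gave the form involving all of the $\tau_k$. Our
subject is the analogue for Schr\"oder permutations.

\begin{theorem}[Egge and Mansour {\cite[Theorem 5.4]{EM}}]\label{thm:main}
We have
\begin{equation}\label{eqn:main}
\sum_{\pi\in\fS(1243,2143)}W(\pi)
=1+\cfrac{w_0}{1-w_0-\cfrac{w_1}{1-w_1-\cfrac{w_2}{1-w_2-\cdots}}}.
\end{equation}
\end{theorem}

The proof in \cite{EM} introduces a product on Schr\"oder permutations and
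another on Schr\"oder paths, builds a bijection out of adjacent transpositions,
shows that it respects the products and the statistics, and then applies a
theorem of Flajolet \cite{Flajolet}. One can shorten this by omitting the paths,
since the product on permutations gives a quadratic functional equation. Even
then one must split a permutation into two blocks which share an entry, check
that gluing such blocks creates no forbidden pattern, follow the increasing
subsequences through the gluing, and iterate the substitution
$x_k\mapsto x_kx_{k+1}$. In later work, Reifegerste \cite{Reif} used permutation
diagrams to reprove some of the enumerations in \cite{EM}, and Callan
\cite{Callan} used coinversion tables to simplify a related bijection which keeps
track of inversions.

Our proof removes a single entry instead. In a Schr\"oder permutation, the
entries to the right of both 1 and 2 are increasing. As a result, the increasing
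subsequences through the later of 1 and 2 correspond to the subsets of an
$h$-element set, for some $h$, and deleting this entry divides the weight by
$w_h$. This gives the linear recurrence
\[
F_h-F_{h+1}=w_h(F_h+F_{h-1})
\]
for certain generating functions $F_h$, and (\ref{eqn:main}) follows on dividing
by $F_h$.

We have not found this argument in the literature, but the techniques behind it
are established ones. Growing permutations one entry at a time is the method of
generating trees, which West \cite{West}, Kremer \cite{Kremer}, and Barcucci,
Del Lungo, Pergola, and Pinzani \cite{BDPP} applied to classes counted by the
Schr\"oder numbers. Counting increasing subsequences entry by entry, with one
binomial coefficient for each, is Krattenthaler's approach \cite{Kratt} to
132-avoiding permutations. Passing from a three-term recurrence to a continued
fraction goes back to Euler and Gauss; see \cite[Section 2]{PSZ} for fractions
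of the present kind.

Sections \ref{sec:tails} and \ref{sec:cf} contain the whole proof of Theorem
\ref{thm:main}, and they use no outside results. In Section \ref{sec:cheb} we
obtain the two principal Chebyshev theorems of \cite{EM} by the same method.

\section{Tails and an Insertion for Schr\"oder Permutations}\label{sec:tails}

In this section we describe how each Schr\"oder permutation arises from a shorter
one. We begin with the statistic which controls this process.

\begin{definition}
The \emph{tail} of a nonempty permutation $\sigma$ is its longest final segment
which is increasing and does not contain the entry 1. We write $t(\sigma)$ for
the length of the tail, which may be 0. For $c\in\{1,2\}$ and
$0\le j\le t(\sigma)$, we form $\sigma[c,j]$ by adding one to every entry of
$\sigma$ which is at least $c$, and then inserting $c$ just before the last $j$
entries.
\end{definition}

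\begin{example}
The tail of $\sigma=24135$ is $35$. We have $\sigma[1,1]=3524\mathbf{1}6$, with
tail $6$, and $\sigma[2,2]=351\mathbf{2}46$, with tail $246$.
\end{example}

\begin{proposition}\label{prop:insert}
Let $\sigma$ range over the nonempty Schr\"oder permutations, and let
$c\in\{1,2\}$ and $0\le j\le t(\sigma)$.
\begin{enumerate}
\item[\textup{(i)}] The permutations $\sigma[c,j]$ are the Schr\"oder
permutations of length at least two, each occurring exactly once.
\item[\textup{(ii)}] If $h=j+c-1$, then $t(\sigma[c,j])=h$ and
$W(\sigma[c,j])=w_hW(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sigma[c,j]=\alpha\,c\,\beta$. By construction $\beta$ is increasing of
length $j$, and $c$ is the later of the entries 1 and 2.

(i) The entry $c$ is too small to be the third or fourth term of a subsequence of
type 1243 or 2143. It cannot be the first or second term, because no decreasing
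pair follows it. Hence $\sigma[c,j]$ is a Schr\"oder permutation.

Conversely, write any Schr\"oder permutation of length at least two as
$\alpha\,c\,\beta$, where $c$ is the later of 1 and 2. A decreasing pair in
$\beta$ would form 1243 or 2143 with the entries 1 and 2, so $\beta$ is
increasing. Moreover, the least entry of $\alpha\beta$ lies in $\alpha$. So the
permutation is $\sigma[c,j]$, where the Schr\"oder permutation $\sigma$ is the
type of $\alpha\beta$ and $j$ is the length of $\beta$. All three choices are
forced.

(ii) If $c=1$ then the tail is $\beta$. If $c=2$ then the entry just before $c$
either is 1 or exceeds 2, so the tail is $2\beta$. In both cases its length is
$h$.

The increasing subsequences which omit $c$ correspond to those of $\sigma$. Those
which contain $c$ consist of $c$ together with an arbitrary subset of the entries
of $\beta$ if $c=1$, or of the entries of $1\beta$ if $c=2$. In both cases there
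are $h$ entries to choose from, so $\tau_k$ increases by $\binom{h}{k-1}$.
\end{proof}

\section{The Continued Fraction}\label{sec:cf}

In this section we turn Proposition \ref{prop:insert} into a recurrence and
deduce Theorem \ref{thm:main}.

\begin{definition}
For $h\ge0$, let $F_h$ be the sum of $W(\pi)$ over all nonempty Schr\"oder
permutations $\pi$ with $t(\pi)\ge h$. Let $F_{-1}=1$.
\end{definition}

\begin{proposition}\label{prop:rec}
For all $h\ge0$,
\begin{equation}\label{eqn:rec}
F_h-F_{h+1}=w_h(F_h+F_{h-1}).
\end{equation}
\end{proposition}

\begin{proof}
The left side counts the Schr\"oder permutations with tail of length exactly $h$.
For $h\ge1$, Proposition \ref{prop:insert} says that these are the $\sigma[1,h]$
with $t(\sigma)\ge h$ and the $\sigma[2,h-1]$ with $t(\sigma)\ge h-1$. The two
families contribute $w_hF_h$ and $w_hF_{h-1}$. For $h=0$ the second family is
replaced by the permutation 1, whose weight is $w_0F_{-1}$.
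\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The shortest permutation counted by $F_h$ is $12\ldots(h+1)$, so
$R_h=F_h/F_{h-1}$ is a power series in $x_1$, over $\mathbb Q(x_2,x_3,\ldots)$,
with no constant term. Dividing (\ref{eqn:rec}) by $F_h$ gives
$1-R_{h+1}=w_h+w_h/R_h$, that is,
\begin{equation}\label{eqn:ratio}
R_h=\frac{w_h}{1-w_h-R_{h+1}}.
\end{equation}
The left side of (\ref{eqn:main}) is $1+F_0=1+R_0$. Apply (\ref{eqn:ratio}) for
$h=0,1,\ldots,N-1$. Since $x_1$ divides every $w_h$, replacing $R_N$ with 0 in
the resulting fraction changes only terms divisible by $x_1^{N+1}$. Letting
$N\to\infty$ gives (\ref{eqn:main}).
\end{proof}

The same argument identifies $R_h$ with the part of the fraction which begins at
$w_h$. In particular its coefficients are polynomials in $x_2,x_3,\ldots$, so we
may specialize these variables in $R_h$.

\medskip\noindent\textbf{Remark.}
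Although we did not need Schr\"oder paths, they are easy to recover. Build $\pi$
from the permutation 1. Record each insertion $\sigma\mapsto\sigma[c,j]$ as
$t(\sigma)-j$ east steps, followed by a diagonal step if $c=1$ or a north step if
$c=2$. At the end, go east to the line $y=x$. After each insertion the height
$y-x$ is the length of the current tail, so by Proposition \ref{prop:insert} this
is a bijection from Schr\"oder permutations of length $n+1$ to Schr\"oder paths
ending at $(n,n)$. North steps arriving at height $h$ are as numerous as east
steps leaving it, so $W(\pi)$ is $w_0$ times a factor $w_h$ for each east or
diagonal step starting at height $h$. This is the property established for the
bijection in \cite[Section 4]{EM}. The two correspondences agree on the three
examples computed there, and we do not claim that ours is a new one.

\section{Consequences Involving Chebyshev Polynomials}\label{sec:cheb}

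In this section we specialize the weights so that (\ref{eqn:rec}) has constant
coefficients for small $h$. The Chebyshev polynomials of the second kind are
given by $U_{-1}=0$, $U_0=1$, and $U_{j+1}(z)=2zU_j(z)-U_{j-1}(z)$. We abbreviate
\[
u_j=U_j\!\left(\frac{1-x}{2\sqrt x}\right)
\qquad\text{and}\qquad
p_j=x^{j/2}u_j.
\]
Then $p_{-1}=0$, $p_0=1$, and $p_{j+1}=(1-x)p_j-xp_{j-1}$, so for $j\ge0$ each
$p_j$ is a polynomial in $x$ with constant term 1.

\begin{lemma}\label{lem:cheb}
Suppose $m\ge1$, $G_{-1}=1$, and $G_h-G_{h+1}=x(G_h+G_{h-1})$ for $0\le h<m$.
Then
\[
G_m=p_mG_0-xp_{m-1}
\qquad\text{and}\qquad
p_mG_{m-1}-p_{m-1}G_m=x^m.
\]
\end{lemma}

\begin{proof}
The $G_h$ satisfy the same recurrence as the $p_h$. The identity
$G_h=p_hG_0-xp_{h-1}$ holds for $h=0$ and $h=1$, and hence for all $h\le m$. The
quantity $p_hG_{h-1}-p_{h-1}G_h$ is 1 for $h=0$, and the recurrence multiplies it
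by $x$ at each step.
\end{proof}

We first consider permutations which avoid a third pattern. Here $213\ldots k$
means 21 when $k=2$ and 1 when $k=1$.

\begin{theorem}[{\cite[Theorem 6.5]{EM}}]\label{thm:avoid}
For $k\ge1$, the Schr\"oder permutations which avoid $12\ldots k$ and those which
avoid $213\ldots k$ both have length generating function
$1+\sqrt x\,u_{k-2}/u_{k-1}$.
\end{theorem}

\begin{proof}
The stated function is $1+xp_{k-2}/p_{k-1}$. For $k=1$ and $k=2$ it is $1$ and
$1/(1-x)$, as required, so we assume $k\ge3$.

For $12\ldots k$, set $x_1=x$ and $x_k=0$, and set the other variables to 1. Then
$w_h=x$ for $h\le k-2$. Also $F_{k-1}=0$, since the entry 1 followed by the tail
is increasing. Now (\ref{eqn:rec}) and Lemma \ref{lem:cheb} give
$0=p_{k-1}F_0-xp_{k-2}$.

For the other pattern, call a nonempty Schr\"oder permutation \emph{good} if it
avoids $213\ldots k$. If $\pi=\sigma[c,j]=\alpha\,c\,\beta$ is good, then so is
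$\sigma$. Suppose now that $\sigma$ is good. Any occurrence of $213\ldots k$ in
$\pi$ must use $c$, and must use it as the second term, since $c\le2$ and no
smaller entry follows $c$. There are three cases.
\begin{enumerate}
\item[(a)] If $j\le k-3$, then $\pi$ is good, since too few entries follow $c$.
\item[(b)] If $j\ge k-2$ and $c=1$, then $\pi$ is not good, since it contains
$2\,1\,\beta$.
\item[(c)] If $j\ge k-2$ and $c=2$, then $\pi$ is good exactly when
$j=t(\sigma)$. Indeed, $\sigma$ is good and $t(\sigma)\ge k-2$, so by (b) the
insertion which produced $\sigma$ was of a 2. Thus the tail of $\sigma$ begins
with 2, and this entry becomes the 3 of $\pi$. If $j<t(\sigma)$, then $\pi$
contains $3\,2\,\beta$ and is not good. If $j=t(\sigma)$, then 3 immediately
follows $c$, so any occurrence begins with an entry larger than 3. Replacing $c$
with 3 would then give an occurrence which omits $c$, and there is none.
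\end{enumerate}
Let $G_h$ be the length generating function of the good permutations with
$t\ge h$, and let $G_{-1}=1$. Counting as in Proposition \ref{prop:rec}, we find
$G_h-G_{h+1}=x(G_h+G_{h-1})$ for $0\le h\le k-3$, together with
\[
G_{k-2}-G_{k-1}=xG_{k-3}
\qquad\text{and}\qquad
G_{k-1}=xG_{k-2}.
\]
The last two equations give $G_{k-2}=x(G_{k-2}+G_{k-3})$. Lemma \ref{lem:cheb}
therefore applies to the sequence $G_{-1},\ldots,G_{k-2},0$, and
$G_0=xp_{k-2}/p_{k-1}$.
\end{proof}

We now turn to permutations with a prescribed number of increasing subsequences.
We use the convention that $\binom a0=1$ for every integer $a$.

\begin{theorem}[{\cite[Theorem 6.11]{EM}}]\label{thm:exact}
Let $k\ge2$, $b\ge0$, and $1\le r<\binom{k+b+1}{k}$. The Schr\"oder permutations
with $\tau_k=r$ have length generating function
\[
\sum\;\prod_{i=0}^b
\binom{l_i+l_{i+1}+m_i-1}{l_{i+1}+m_i}\binom{l_{i+1}+m_i}{m_i}
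\cdot\frac{u_{k-2}^{\,l_0-1}}{u_{k-1}^{\,l_0+1}}\,
x^{\frac{1-l_0}{2}+\sum_{i=0}^b(l_i+m_i)}.
\]
Here $l_{b+1}=0$, and the sum runs over the nonnegative integers
$l_0,\ldots,l_b$ and $m_0,\ldots,m_b$ for which
$\sum_{i=0}^b(l_i+m_i)\binom{k+i-1}{k-1}=r$.
\end{theorem}

\begin{proof}
Set $x_1=x$ and $x_k=q$, and set the other variables to 1, so that
$w_h=xq^{\binom h{k-1}}$. We want the coefficient of $q^r$ in $F_0$. Lemma
\ref{lem:cheb}, with $m=k-1$ and $F_{k-1}=R_{k-1}F_{k-2}$, gives
\[
p_{k-1}F_0=xp_{k-2}+R_{k-1}F_{k-2}
\qquad\text{and}\qquad
F_{k-2}=\frac{x^{k-1}}{p_{k-1}-p_{k-2}R_{k-1}}.
\]
Expanding the geometric series, we obtain
\begin{equation}\label{eqn:geom}
F_0=\frac{xp_{k-2}}{p_{k-1}}
+\sum_{l_0\ge1}\frac{u_{k-2}^{\,l_0-1}}{u_{k-1}^{\,l_0+1}}\,
x^{\frac{1-l_0}2}R_{k-1}^{\,l_0}.
\end{equation}
The first term does not involve $q$. By (\ref{eqn:ratio}) and the binomial
theorem, for $l_i\ge0$ we have
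\[
R_{k+i-1}^{\,l_i}=\sum_{m_i,\,l_{i+1}\ge0}
\binom{l_i+l_{i+1}+m_i-1}{l_{i+1}+m_i}\binom{l_{i+1}+m_i}{m_i}
w_{k+i-1}^{\,l_i+m_i}\,R_{k+i}^{\,l_{i+1}}.
\]
Substitute this into (\ref{eqn:geom}) for $i=0,1,\ldots,b$ in turn. If $l_i=0$
then a term vanishes unless $m_i=l_{i+1}=0$. So a nonzero term with
$l_{b+1}\ge1$ has every $l_i\ge1$. Since $w_{k+b}$ divides $R_{k+b}$, every power
of $q$ in such a term has exponent at least
\[
\sum_{i=0}^{b+1}\binom{k+i-1}{k-1}=\binom{k+b+1}{k}>r.
\]
Hence only terms with $l_{b+1}=0$ contribute to $q^r$, and they give the stated
sum restricted to $l_0\ge1$. The terms of that sum with $l_0=0$ vanish, because
$r\ge1$.
\end{proof}

\section{Further Questions}

We close with two questions about how far the method extends.

\begin{enumerate}
\item For $d\ge3$, consider the permutations which avoid every pattern of length
$d+2$ ending in $d+2,d+1$. The entries after the last of $1,\ldots,d$ are again
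increasing. However, the smaller entries before it need not be, so the count in
Proposition \ref{prop:insert}(ii) fails. Does recording the order of
$1,\ldots,d$ lead to a useful system of linear recurrences?

\item The proof of Theorem \ref{thm:avoid} decides whether an insertion creates
an occurrence of $213\ldots k$. Can it be refined to count these occurrences?
This would address the fifth problem listed in \cite[Section 9]{EM}.
\end{enumerate}

\end{document}
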